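\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mv}{\rightsquigarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Classification and factorization of CR maps of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the rational CR maps of spheres, in unrestricted codimension, up to target automorphisms and partial tensor products with automorphisms. The complete invariant is the base ideal, taken modulo hyperplanes that miss the closed ball. It follows that every such map becomes a higher-dimensional Blaschke product after tensoring with a power of the identity. In source dimension 2, automorphisms, Whitney's operation and its inverse generate all maps. In higher dimensions, tensoring with maps of bounded degree never suffices.
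\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{section:intro}

We study how the CR maps between spheres are built from the simplest ones. In one variable the answer is classical: a proper self-map of the disc is a finite Blaschke product, that is, a product of automorphisms. D'Angelo~\cite{D:poly} found a substitute in several variables for polynomial maps. Our aim is to extend both statements to all rational maps.

The classification problem can be approached in two ways. One can fix the target dimension, as Faran~\cite{Faran} did, and bound the degree. For monomial maps the sharp bounds were found by D'Angelo, Kos and Riehl~\cite{DKR} and by Lebl and Peters~\cite{LP1,LP2}. Recent examples of Grundmeier and of Chen, Gao, Yin and Yuan show that these bounds fail for general maps; see~\cite{CGYY}. Alternatively, one can leave the target dimension free and look for operations that produce every map. We solve the problem in this second form.

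Let $n\geq 2$ and let $\bB_n\subset\C^n$ be the unit ball. We call a polynomial \emph{zero-free} if it has no zeros on $\overline{\bB}_n$. A \emph{sphere map} is a nonconstant rational map $F=p/q$ to some $\C^N$, with $q$ zero-free, such that $\norm{F}=1$ on the unit sphere. By theorems of Forstneri\v{c}~\cite{Forstneric} and Cima and Suffridge~\cite{CS}, these are exactly the nonconstant smooth CR maps of spheres, and also exactly the rational proper maps of balls. Two sphere maps are \emph{target equivalent} if, after zero components are appended, they differ by an automorphism of the target ball.

Split the components of a sphere map as $F=F'\oplus F''$, where $F''$ may be absent. The \emph{partial tensor product} of $F$ with a sphere map $G$ is the sphere map
\begin{equation} \label{eq:tensor}
(F'\otimes G)\oplus F'' .
\end{equation}
We call it \emph{elementary} if $G$ is an automorphism of $\bB_n$. Up to automorphisms of the source, an elementary product is an iteration of Whitney's operation
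\begin{equation} \label{eq:whitney}
(F_1,\ldots,F_N)\mapsto(F_1,\ldots,F_{N-1},z_1F_N,\ldots,z_nF_N).
\end{equation}
We write $z$ for the identity map and $z^{\otimes k}$ for its $k$th tensor power. The following results are known.

\begin{thm} \label{thm:known}
{\ }
\begin{enumerate}[(i)]
\item (D'Angelo~\cite{D:poly}) Unitary maps and partial tensor products with $z$ take every polynomial sphere map of degree $d$ to $z^{\otimes d}$.
\item (Catlin--D'Angelo~\cite{CD}) Every zero-free polynomial is the denominator of a sphere map in lowest terms.
\item (D'Angelo~\cite{D:class}) The operations in (i) take every sphere map $p/q$ to one whose numerator has terms in only $\deg q+1$ consecutive degrees.
\end{enumerate}
\end{thm}

The maps reached in (iii) are described completely in~\cite{D:class} when $\deg q\leq 1$, and partially otherwise. D'Angelo and Lebl~\cite{DL} proposed \emph{Whitney sequences}, built from elementary products and linear isometries, as the analogue of Blaschke products. The denominators of such maps split into linear factors, so by (ii) most sphere maps are missed. We allow target automorphisms between the products, and we determine exactly what can then be reached.

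We say that $H$ is a \emph{descendant} of $G$ if it is obtained from $G$ by finitely many target equivalences and elementary products. (The word is used in~\cite{D:class} in a narrower sense.) The \emph{base ideal} of a sphere map $F=p/q$ in lowest terms is
\begin{equation}
I_F=(p_1,\ldots,p_N,q)\subset\C[z_1,\ldots,z_n].
\end{equation}
Its zero set is the indeterminacy set of $F$ in $\C^n$. For $a\in\bB_n$ put $\ell_a(z)=1-\ip{z}{a}$. The sets $\{\ell_a=0\}$, $a\neq0$, are the complex hyperplanes that miss $\overline{\bB}_n$. Two ideals $I$ and $I'$ are \emph{equivalent} if they agree off finitely many such hyperplanes, that is, if $\ell I\subset I'$ and $\ell I'\subset I$ for some finite product $\ell$ of polynomials $\ell_a$.

\begin{thm} \label{thm:class}
For sphere maps $F$ and $G$ on $\bB_n$ the following are equivalent.
\begin{enumerate}[(i)]
\item $F$ and $G$ are joined by a finite chain of target equivalences, elementary products, and inverses of elementary products.
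\item The base ideals $I_F$ and $I_G$ are equivalent.
\item $F\otimes z^{\otimes k}$ is a descendant of $G$ for all large $k$.
\end{enumerate}
Furthermore, an ideal is the base ideal of a sphere map if and only if its zero set has codimension at least 2 (or is empty) and misses $\overline{\bB}_n$.
\end{thm}

Define the \emph{Blaschke products} on $\bB_n$ to be the smallest class of sphere maps that contains the identity, is closed under target equivalence, and contains \eqref{eq:tensor} whenever it contains $F$ and $G$. They are thus the maps built from automorphisms by multiplication.

\begin{thm} \label{thm:factor}
{\ }
\begin{enumerate}[(i)]
\item If $n=2$, then for every sphere map $F$ and all large $k$, the map $F\otimes z^{\otimes k}$ is a descendant of the identity.
\item If $n\geq2$, then for every sphere map $F$ and all large $k$, the map $F\otimes z^{\otimes k}$ is a Blaschke product. Only one non-elementary step is needed, and it can be taken to be composition with a quadratic monomial map.
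\item If $n\geq3$, then for every $D$ there is a sphere map that cannot be joined to any map of degree at most $D$ by target equivalences, partial tensor products with maps of degree at most $D$, and their inverses.
\end{enumerate}
\end{thm}

Every smooth CR map of spheres is therefore a quotient of two Blaschke products. On $S^3$, every such map comes from the identity through automorphisms, the operation \eqref{eq:whitney}, and its inverse. The contrast between (i) and (iii) parallels the Cremona group, which is generated by linear and quadratic maps in the plane (Noether--Castelnuovo), but not by maps of bounded degree in higher dimensions (Hudson, Pan~\cite{Pan}).

In \S~\ref{section:operator} we deduce a formula for all sphere maps in terms of isometric matrices. We also show there that the factor $z^{\otimes k}$ cannot be dropped. We make no estimate of $k$ or of the intermediate target dimensions, so our results do not give a classification in a fixed codimension.

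%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hermitian formulation} \label{section:herm}

We begin by translating the operations into the language of Hermitian forms, as in~\cite{D:class,Lebl}. Throughout the paper we write
\begin{equation}
t=\norm{z}^2,\qquad T_e=1+t+\cdots+t^e,\qquad \fm=(z_1,\ldots,z_n).
\end{equation}
For a polynomial map $f$, we let $(f)$ be the ideal generated by its components.

\begin{defn}
A \emph{Hermitian polynomial} is a real-valued polynomial $C=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$. We identify it with its polarization $C(z,\bar w)$. Its \emph{range} $V(C)$ is the span of the polynomials $\sum_\alpha c_{\alpha\beta}z^\alpha$, and $J(C)$ is the ideal they generate. We write $C\succeq0$ if the matrix $(c_{\alpha\beta})$ is positive semidefinite, that is, if $C=\norm{f}^2$ for a polynomial map $f$. We write $C\preceq C'$ if $C'-C\succeq0$.
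\end{defn}

We collect some elementary facts.

\begin{prop} \label{prop:basic}
Let $S\succeq0$ and $S'\succeq0$.
\begin{enumerate}[(i)]
\item If $S=\norm{f}^2$, then the components of $f$ span $V(S)$, and $S$ determines $f$ up to zero components and a unitary map. Hence $V(S+S')=V(S)+V(S')$, and $V(SS')$ is spanned by the products of elements of $V(S)$ and $V(S')$.
\item Every Hermitian polynomial with range in $V(S)$ that is close enough to $S$ is $\succeq0$ and has range exactly $V(S)$.
\item If $V(C)\subset J(S)$, then $\pm C\preceq MT_eS$ for all large $M$ and $e$.
\item A Hermitian polynomial $R$ that vanishes on the sphere can be written as $R=(1-t)C$, where $C$ is Hermitian and $V(C)\subset J(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a basis of a finite-dimensional space $U$ of polynomials. The Hermitian polynomials with range in $U$ then correspond to Hermitian matrices, and those that are $\succeq0$ with range exactly $U$ correspond to positive definite matrices. Thus (i) and (ii) are linear algebra. For (iii), note that $V(C)\subset V(T_eS)$ for large $e$ and apply (ii).

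In (iv), divisibility holds because $R(z,\bar w)$ vanishes on the complexified sphere $\ip{z}{w}=1$. As formal power series in $\bar w$, we have $C=R\sum_{j\geq0}\ip{z}{w}^j$. Hence the coefficient of each $\bar w^\beta$ in $C$ lies in $J(R)$.
\end{proof}

\begin{defn}
A \emph{pair} $(q,A)$ consists of a zero-free polynomial $q$ and a Hermitian polynomial $A$, such that $A(0)>0$ and
\begin{equation}
S:=\abs{q}^2-(1-t)A\succeq0 .
\end{equation}
We call $S$ the \emph{numerator form} and $A$ the \emph{quotient form}. Writing $S=\norm{p}^2$, we obtain a sphere map $[q,A]=p/q$, defined up to zero components and a unitary map. It need not be in lowest terms.
\end{defn}

Every sphere map arises from a pair, by Proposition~\ref{prop:basic}(iv) and the maximum principle. For a monomial map, $A$ is the quotient polynomial whose Newton diagram is studied in~\cite{DKR,LP1}, evaluated at $x_j=\abs{z_j}^2$. The next lemma is well known; see~\cite{Lebl}.

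\begin{lemma} \label{lemma:target}
Target equivalent maps have the same base ideal. If $(q,A)$ and $(q',cA)$ are pairs, where $c>0$, then $[q,A]$ and $[q',cA]$ are target equivalent.
\end{lemma}

\begin{proof}
The automorphisms of $\bB_N$ are induced by the linear maps of $\C^{1+N}$ that preserve the form $\abs{x_0}^2-\sum_{j\geq1}\abs{x_j}^2$. They act on the vector $(q,p)$ by invertible matrices, which proves the first claim.

For the second claim, rescale $q'$ so that $c=1$, and append zeros so that the numerators $p$ and $p'$ both have $N$ components. The values of $(q,p)$ span a subspace of $\C^{1+N}$. This subspace contains a positive vector, so it is nondegenerate. The same holds for $(q',p')$. Both families of vectors have inner products $(1-\ip{z}{w})A(z,\bar w)$. Hence $(q,p)(z)\mapsto(q',p')(z)$ defines a linear isometry between the two subspaces. It extends to $\C^{1+N}$, because their orthogonal complements are negative definite and of equal dimension.
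\end{proof}

\begin{defn}
If $0\preceq B\preceq S$, the \emph{move} with $B$ replaces $S$ by $(S-B)+tB$. We write $S\mv S'$ if finitely many moves lead from $S$ to $S'$.
\end{defn}

If $S$ is the numerator form of $(q,A)$, we can choose the numerator to be $p'\oplus p''$ with $\norm{p'}^2=B$. The move is then the partial tensor product with $z$. It produces the pair $(q,A+B)$, so $[q,A+B]$ is a descendant of $[q,A]$. We will freely use the following rules: $S\mv tS$, and if $S\mv S'$ and $X\succeq0$, then $S+X\mv S'+X$ and $XS\mv XS'$.

We also need to compare the base ideal with the ideal of the numerator.

\begin{lemma} \label{lemma:zeros}
Let $p/q$ be a sphere map and let $\fa=\{g\in\C[z] \mid gq\in(p)\}$. The zero set of $\fa$ is a finite subset of $\bB_n$.
\end{lemma}

\begin{proof}
We have $\ip{p(z)}{p(w)}=q(z)\overline{q(w)}$ whenever $\ip{z}{w}=1$. Given $\zeta\neq0$, substitute $\bar w=\bar\zeta/\ip{z}{\zeta}$ and clear denominators. Let $\bar q$ be $q$ with conjugated coefficients. For large $d$ we find
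\begin{equation} \label{eq:reflect}
\ip{z}{\zeta}^d\;\bar q\bigl(\bar\zeta/\ip{z}{\zeta}\bigr)\in\fa .
\end{equation}
If $\norm{\zeta}\geq1$, then $q(\zeta/\norm{\zeta}^2)\neq0$, so this polynomial does not vanish at $\zeta$. The zero set of $\fa$ therefore lies in $\bB_n$, and a bounded algebraic set is finite.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Results for a fixed denominator} \label{section:fixed}

D'Angelo's proof of Theorem~\ref{thm:known}(i) repeatedly raises the lowest order part of the map, which is orthogonal to the highest order part. For a rational map this orthogonality fails once the two orders differ by only $\deg q$, and the process stops. We instead convert one numerator form into another in small portions. Each conversion borrows a part of the remaining form and returns it multiplied by a power of $t$.

We say that two ideals $J$ and $J'$ \emph{agree off the origin} if $\fm^rJ\subset J'$ and $\fm^rJ'\subset J$ for some $r$.

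\begin{thm} \label{thm:transfer}
Let $S_0\succeq0$ and $S_1\succeq0$ be equal on the sphere, and suppose that $J(S_0)$ and $J(S_1)$ agree off the origin. Then $S_0\mv t^kS_1$ for all large $k$.
\end{thm}

\begin{proof}
Write $S_0-S_1=(1-t)C$, where $V(C)\subset J(S_0)+J(S_1)$. For some $r$, the range of $t^rC$ lies in both ideals. By Proposition~\ref{prop:basic}(iii) there are $M>0$ and $e\geq r$ such that
\begin{equation}
\pm t^rC\preceq E_i:=MT_eS_i \qquad (i=0,1).
\end{equation}
Put $c=2M(e+1)$. We claim that for both values of $i$,
\begin{equation} \label{eq:portion}
S_0+cS_i\;\mv\;t^rS_0+2E_i\;\mv\;t^rS_1+(1+t)E_i\;\mv\;t^{e+1}(S_1+cS_i).
\end{equation}
For the first step, raise $S_0$ by $t^r$, split $cS_i$ into $e+1$ equal parts, and raise these by $1,t,\ldots,t^e$. The second step is the move with $B=t^rC+E_i$, which is allowed because $0\preceq B\preceq2E_i$. For the third step, note that $(1+t)E_i$ is a combination of the $t^jS_i$, $j\leq e+1$, with nonnegative coefficients that add up to $c$.

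Now fix an integer $m\geq2(c+1)$ and put $X_j=(m-j)S_0+jS_1$. Let $0\leq j<m$. Take $i=0$ if $j\leq m/2$, and $i=1$ otherwise. Then $X_j$ is the sum of $S_0+cS_i$ and a nonnegative combination of $S_0$ and $S_1$. Apply \eqref{eq:portion} to the first summand and raise the second by $t^{e+1}$. We obtain $X_j\mv t^{e+1}X_{j+1}$. After $m$ such steps and division by $m$, we have $S_0\mv t^{m(e+1)}S_1$. Further moves give all higher powers of $t$.
\end{proof}

This already settles the classification under D'Angelo's original operations.

\begin{cor}
Let $p/q$ and $u/v$ be sphere maps in lowest terms. Up to zero components, they are joined by a chain of unitary maps, partial tensor products with $z$, and inverses of such products if and only if $v/q$ is constant and $(p)$ and $(u)$ agree off the origin.
\end{cor}

\begin{proof}
A move replaces the ideal $J$ of the numerator by an ideal between $\fm J$ and $J$. It therefore keeps the map in lowest terms with the same denominator, and the conditions are necessary. They are sufficient by Theorem~\ref{thm:transfer}.
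\end{proof}

When $q=1$, formula \eqref{eq:reflect} shows that $(p)$ has no zeros other than the origin. So the polynomial maps form a single class, in accordance with Theorem~\ref{thm:known}(i).

A rational map may have other zeros in the ball, and moves cannot create them. We create them one at a time by tensoring with automorphisms, in the manner of Schur's algorithm.

\begin{lemma} \label{lemma:schur}
Let $F=p/q$ be a sphere map in lowest terms. Let $G=u/q$ be a sphere map with $(u)=I_F$. Then $F\otimes z^{\otimes k}$ is a descendant of $G$ for all large $k$.
\end{lemma}

\begin{proof}
Put $S=\norm{p}^2$ and $J=(p)$. By Theorem~\ref{thm:transfer}, $G$ has a descendant with denominator $q$ and numerator form
\begin{equation} \label{eq:half}
\tfrac12\,t^j(\Sigma+S),
\end{equation}
where $\Sigma=\abs{q}^2$. We will change $\Sigma$ step by step, maintaining that $\Sigma\succeq0$, that $\Sigma=S$ on the sphere, and that $J_1:=J+J(\Sigma)\subset I_F$. By Lemma~\ref{lemma:zeros}, the module $I_F/J\cong\C[z]/\fa$ has finite dimension.

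Suppose that $J_1\neq J$, and choose a maximal proper submodule $J_2/J$ of $J_1/J$. The simple module $J_1/J_2$ is annihilated by $\fa$. Hence there are a point $a\in\bB_n$ and a linear functional $\lambda\colon J_1\to\C$ with kernel $J_2$, such that $\lambda(gh)=g(a)\lambda(h)$ for $g\in\C[z]$ and $h\in J_1$. After a unitary change of components we can write $\Sigma=\abs{f}^2+\norm{f'}^2$, where $\lambda(f)\neq0$ and $(f')\subset J_2$.

By Proposition~\ref{prop:basic}(iv), we have $\Sigma-S=(1-t)\sum\pm\abs{c_i}^2$ with $c_i\in J_1$. Polarize this identity and apply $\bar\lambda$ in the second variable. The result is
\begin{equation}
f\,\overline{\lambda(f)}=\ell_a\sum\pm c_i\,\overline{\lambda(c_i)} .
\end{equation}
Thus $f=\ell_ag$ with $g\in J_1$. Let $\varphi=L/\ell_a$ be an automorphism of $\bB_n$ that takes $a$ to $0$, where $L$ is affine. Then $f\varphi=gL$ is a polynomial map, and its components lie in $J_2$ because $L(a)=0$. Tensor the part of \eqref{eq:half} that comes from $\abs{f}^2$ with $\varphi$. This replaces $\Sigma$ by $\norm{gL}^2+\norm{f'}^2$. The three properties persist, and $\dim J_1/J$ decreases.

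After finitely many steps $J(\Sigma)\subset J$. Then \eqref{eq:half} generates the ideal $\fm^jJ$, and Theorem~\ref{thm:transfer} leads to $t^kS$. This is the numerator form of $F\otimes z^{\otimes k}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Changing the denominator} \label{section:denom}

In this section we fix an ideal $I$ that contains a zero-free polynomial. We show that moves, alternated with target automorphisms, can change the denominator arbitrarily within $I$.

\begin{defn}
A pair $(q,A)$ with numerator form $S$ is an \emph{$I$-pair} if $q\in I$ and $J(S)=I$. We let $U_d$ be the space of elements of $I$ of degree at most $d$.
\end{defn}

For an $I$-pair we have $V(A)\subset I$, by Proposition~\ref{prop:basic}(iv). The top degree parts of the elements of $I$ generate a finitely generated ideal. Hence there is a $d_0$ such that
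\begin{equation} \label{eq:Ud}
U_{d+1}=U_d+z_1U_d+\cdots+z_nU_d \qquad (d\geq d_0).
\end{equation}

\begin{prop} \label{prop:denom}
Let $(q_0,A_0)$ be an $I$-pair and let $q_1\in I$ be zero-free. Then there is an $I$-pair $(q_1,A_1)$ such that $[q_1,A_1]$ is a descendant of $[q_0,A_0]$.
\end{prop}

The proof rests on three lemmas. The first refines Theorem~\ref{thm:known}(ii) by prescribing the ideal and making the quotient form positive.

\begin{lemma} \label{lemma:exist}
For every zero-free $q\in I$ there is an $I$-pair $(q,A)$ with $A\succeq0$.
\end{lemma}

\begin{proof}
Let $m=\deg q$ and $r\geq1$. Let $g$ be the Taylor polynomial of $1/q$ of degree $r-1$, and put $h=1-gq$. The polynomial $h=\sum h_\alpha z^\alpha$ has terms only in degrees between $r$ and $r+m$. The Cauchy--Schwarz inequality gives
\begin{equation}
\abs{h}^2\preceq\kappa\,t^rT_m,\qquad\text{where}\quad
\kappa=\sum\frac{\alpha!}{\abs{\alpha}!}\abs{h_\alpha}^2 .
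\end{equation}
The monomials are orthogonal on the sphere, and the mean value of $\abs{z^\alpha}^2$ there is $(n-1)!\,\alpha!/(n-1+\abs{\alpha})!$. Therefore
\begin{equation}
\kappa\leq\binom{r+m+n-1}{n-1}\sup_{\bB_n}\abs{h}^2 .
\end{equation}
As $1/q$ is holomorphic on a larger ball, the supremum decays exponentially in $r$. Fix $r$ so that $\kappa\leq\frac{1}{4(m+1)}$.

Let $X=\norm{f}^2$, where $(f)=I$. Multiply the inequality $1\preceq2\abs{gq}^2+2\abs{h}^2$ by $X$, and choose $M$ and $e$ with $2\abs{g}^2X\preceq MT_e$. We obtain
\begin{equation} \label{eq:absorb}
X\preceq MT_e\abs{q}^2+\frac{t^rT_m}{2(m+1)}X .
\end{equation}
Put $\delta=\frac{1}{2M(e+1)}$ and define $A$ by
\begin{equation}
(1-t)A=\Bigl(1-\frac{T_e}{e+1}\Bigr)\abs{q}^2+\delta\Bigl(1-\frac{t^rT_m}{m+1}\Bigr)X .
\end{equation}
Each expression in parentheses on the right is an average of terms $1-t^j$, so $A\succeq0$. Also $A(0)\geq\delta X(0)>0$, since $q\in I$ and $q(0)\neq0$. By \eqref{eq:absorb},
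\begin{equation}
S=\abs{q}^2-(1-t)A\succeq\frac{T_e}{2(e+1)}\abs{q}^2+\frac{\delta\,t^rT_m}{2(m+1)}X\succeq0 .
\end{equation}
Hence $J(S)$ contains $(q)+\fm^rI$, which equals $I$ because $(q)+\fm^r=(1)$. The inclusion $J(S)\subset I$ is clear from the definition of $A$.
\end{proof}

The second lemma fills the ranges of the forms up to a given degree.

\begin{lemma} \label{lemma:fill}
Let $(q,A)$ and $(q',A)$ be $I$-pairs, possibly equal, whose numerator forms have the same range. For every large $d$ we have $V(A)\subset U_d$, and there is a $B\succeq0$ with $V(B)=U_d$ such that:
\begin{enumerate}[(i)]
\item $(q,A+B)$ and $(q',A+B)$ are $I$-pairs, obtained from the given ones by moves;
\item the ranges of their numerator forms contain $U_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the common range, and let $W\subset V$ be a subspace with basis $f_1,\ldots,f_s$. By Proposition~\ref{prop:basic}(i) and (ii), for small $\epsilon>0$ the move with $\epsilon\norm{f}^2$ is allowed for both pairs, and it changes both ranges to $V+\sum z_jW$. The results are again $I$-pairs.

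First apply this step repeatedly, with $W$ equal to the whole current range. Since $V$ generates $I$, the range contains $U_{d_0}$ after finitely many steps. Let $d\geq d_0$ be so large that $U_d$ contains $V(A)$ and all the spaces $W$ used so far. By \eqref{eq:Ud} we can continue with $W=U_{d_0},U_{d_0+1},\ldots,U_d$. Let $B$ be the sum of the forms used in all the moves.
\end{proof}

The third lemma is where the target automorphisms enter. A move can only increase the quotient form, but by Lemma~\ref{lemma:target} this form matters only up to scale.

\begin{lemma} \label{lemma:scale}
Let $(q,A)$ and $(q,A')$ be pairs with numerator forms $S$ and $S'$. Suppose that $A'\succeq0$ and
\begin{equation}
V(A)\subset V(A')\subset V(S)\cap V(S').
\end{equation}
Then $[q,A']$ is a descendant of $[q,A]$.
\end{lemma}

\begin{proof}
For $\mu\geq0$, the pair $(\sqrt{1+\mu}\,q,\,A+\mu A')$ has numerator form $S+\mu S'$. Let $F_\mu$ be its sphere map, so that $F_0=[q,A]$. Choose $\eta>0$ with $\eta A'\preceq S$ and $\eta A'\preceq S'$. The move with $\eta A'$ takes $F_\mu$ to a map with quotient form $A+(\mu+\eta)A'$. By Lemma~\ref{lemma:target}, this map is target equivalent to $F_{\mu+\eta}$. Hence $F_\mu$ is a descendant of $F_0$ whenever $\mu$ is a positive integer multiple of $\eta$.

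Take such a $\mu$ so large that $\pm A\preceq\frac12\mu\eta A'$, and put $B=\frac12\mu\eta A'-A$. Then
\begin{equation}
0\preceq B\preceq\mu\eta A'\preceq S+\mu S' .
\end{equation}
The move with $B$ takes $F_\mu$ to a map with quotient form $(\mu+\frac12\mu\eta)A'$. By Lemma~\ref{lemma:target}, this map is target equivalent to $[q,A']$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:denom}]
Let $d_1=\deg q_0+\deg q_1$, and let $Q$ be the open set of zero-free elements of $U_{d_1}$. The paths $q_0(z)q_1(sz)$ and $q_0(sz)q_1(z)$, $0\leq s\leq1$, join $q_0q_1$ to nonzero constant multiples of $q_0$ and $q_1$. Thus $q_0$ and $q_1$ are joined by a path in $Q$. By compactness of the path, it suffices to prove the following claim.

\medskip

\emph{Every $q\in Q$ has a neighborhood $\Omega\subset Q$ with this property: if $q',q''\in\Omega$, then the map of any $I$-pair with denominator $q'$ has a descendant given by an $I$-pair with denominator $q''$.}

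\medskip

By Lemmas~\ref{lemma:exist} and~\ref{lemma:fill}, there is an $I$-pair $(q,A)$ with $A\succeq0$ whose numerator form $S$ satisfies $U_{d_1}\subset V(S)$. Apply Proposition~\ref{prop:basic}(ii) to $S+\abs{q'}^2-\abs{q}^2$. We find a neighborhood $\Omega$ of $q$ such that for every $q'\in\Omega$, the pair $(q',A)$ is an $I$-pair whose numerator form has range $V(S)$.

Let $q',q''\in\Omega$, and let $(q',\tilde A)$ be any $I$-pair. Apply Lemma~\ref{lemma:fill} twice with the same large $d$: once to $(q',\tilde A)$ alone, giving $\tilde B$, and once to $(q',A)$ and $(q'',A)$ together, giving $B$. Then $A+B\succeq0$ and
\begin{equation}
V(\tilde A+\tilde B)\subset U_d=V(A+B).
\end{equation}
Moreover, the ranges of all the new numerator forms contain $U_d$. By Lemma~\ref{lemma:scale}, the map $[q',A+B]$ is a descendant of $[q',\tilde A+\tilde B]$, and hence of $[q',\tilde A]$. By Lemma~\ref{lemma:target}, it is target equivalent to $[q'',A+B]$. The claim follows.
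\end{proof}

We will use the proposition in the following form.

\begin{cor} \label{cor:prescribe}
Let $G$ be a sphere map, let $q\in I_G$ be zero-free, and let $f$ be a polynomial map with $(f)\subset I_G$. Then for some $\epsilon>0$, the map $G$ has a descendant $(\epsilon f\oplus f')/q$ whose numerator generates $I_G$. This descendant is in lowest terms and has base ideal $I_G$.
\end{cor}

\begin{proof}
Write $G=u/v=[v,A]$ in lowest terms. The pair $(v,A/2)$ has numerator form $\frac12(\abs{v}^2+\norm{u}^2)$. So it is an $I_G$-pair, and its map is target equivalent to $G$. Proposition~\ref{prop:denom} and Lemma~\ref{lemma:fill} lead from it to an $I_G$-pair with denominator $q$, whose numerator form $S$ has the components of $f$ in its range. For small $\epsilon$ we can write $S=\epsilon^2\norm{f}^2+\norm{f'}^2$. The last statement holds because the elements of $I_G$ have no common factor.
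\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Changing the base ideal} \label{section:ideal}

It remains to see what a partial tensor product does to the base ideal. The formula below has the shape of a basic double link in liaison theory~\cite{LR}, which suggested the invariant. For a nonzero ideal $K$, let $K^\circ$ be the ideal obtained by dividing $K$ by the greatest common divisor of its elements.

\begin{lemma} \label{lemma:link}
Let $F=(p'\oplus p'')/q$ and $G=u/v$ be sphere maps in lowest terms, and let $H=(\frac{p'}{q}\otimes G)\oplus\frac{p''}{q}$. Then
\begin{equation} \label{eq:link}
I_H=\bigl(vI_F+(p')I_G\bigr)^\circ .
\end{equation}
In particular, $vI_F\subset I_H$ and $vI_H\subset I_F$.
\end{lemma}

\begin{proof}
We have $H=\bigl((p'\otimes u)\oplus vp''\bigr)/(qv)$. So $I_H=K^\circ$, where
\begin{equation}
K=(p')(u)+v(p'')+(qv).
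\end{equation}
Let $\fa$ be the ideal that Lemma~\ref{lemma:zeros} attaches to $G$. It has no common zero with $q$, so $\fa+(q)=(1)$. Multiplying by $v$ gives $v\in(u)+(qv)$. Hence $v(p')\subset K$, and so $K=vI_F+(p')I_G$.

It follows that $vI_F\subset K\subset I_F$. Write $K=\gamma I_H$. The elements of $I_F$ have no common factor, so $\gamma$ divides $v$. Therefore $vI_F\subset K\subset I_H$ and $vI_H\subset K\subset I_F$.
\end{proof}

An automorphism of $\bB_n$ has base ideal $(1)$ and denominator $\ell_a$ for some $a\in\bB_n$, and every $a$ occurs.

\begin{lemma} \label{lemma:reach}
If $I_F$ and $I_G$ are equivalent, then $G$ has a descendant with base ideal $I_F$.
\end{lemma}

\begin{proof}
First let $H$ be any sphere map, and let $K$ be an ideal with $\ell_aI_H\subset K\subset I_H$. Apply Corollary~\ref{cor:prescribe} to $H$ with $(f)=K$. Then tensor the part given by $\epsilon f$ with an automorphism whose denominator is $\ell_a$. By \eqref{eq:link}, we obtain a descendant of $H$ with base ideal $K^\circ$.

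Now let $\ell I_F\subset I_G$ and $\ell I_G\subset I_F$. Write $\ell^2=\ell_{a_1}\cdots\ell_{a_r}$ and put
\begin{equation}
K_j=\ell I_F+\ell_{a_1}\cdots\ell_{a_j}I_G \qquad (0\leq j\leq r).
\end{equation}
Then $K_0=I_G$, $K_r=\ell I_F$, and $\ell_{a_{j+1}}K_j\subset K_{j+1}\subset K_j$. Divide these inclusions by the greatest common divisor of $K_j$ and apply the first paragraph. We see that every map with base ideal $K_j^\circ$ has a descendant with base ideal $K_{j+1}^\circ$. Finally, $K_0^\circ=I_G$ and $K_r^\circ=I_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Statement (iii) implies (i), because $F\otimes z^{\otimes k}$ is also a descendant of $F$. Statement (i) implies (ii) by Lemmas~\ref{lemma:target} and~\ref{lemma:link}.

Assume (ii), and write $F=p/q$ in lowest terms. By Lemma~\ref{lemma:reach} and Corollary~\ref{cor:prescribe}, the map $G$ has a descendant $u/q$ with $(u)=I_F$. Lemma~\ref{lemma:schur} now gives (iii).

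We turn to the last statement. The zero set of a nonzero ideal $I$ contains no hypersurface exactly when the elements of $I$ have no common factor. As a base ideal contains a zero-free polynomial, the stated conditions are necessary. Conversely, suppose that they hold, and let $f_1,\ldots,f_s$ generate $I$. The $f_i$ have no common zero on a slightly larger ball. By Cartan's Theorem B, there are holomorphic functions $g_i$ on that ball with $\sum f_ig_i=1$. Replacing the $g_i$ by Taylor polynomials of high degree gives a zero-free $q\in I$. Lemma~\ref{lemma:exist} yields an $I$-pair $(q,A)$. Its map is in lowest terms and has base ideal $I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Factorization in two and higher dimensions} \label{section:factor}

The identity, like every polynomial map, has base ideal $(1)$. Theorem~\ref{thm:class} and the Nullstellensatz thus give the following criterion. It may be compared with the criterion of Faran, Huang, Ji and Zhang~\cite{FHJZ} for a map to become polynomial after automorphisms alone.

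\begin{cor} \label{cor:whitney}
The map $F\otimes z^{\otimes k}$ is a descendant of the identity for all large $k$ if and only if the indeterminacy set of $F$ in $\C^n$ lies in finitely many hyperplanes that miss $\overline{\bB}_n$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
When $n=2$ the indeterminacy set is finite. Each of its points $\zeta$ satisfies $\norm{\zeta}>1$, and so lies on $\{\ell_a=0\}$ for $a=\zeta/\norm{\zeta}^2\in\bB_n$. Part (i) follows from Corollary~\ref{cor:whitney}.

To prove (ii), let $F=p/q$ be in lowest terms. By Corollary~\ref{cor:prescribe}, the identity has a descendant $W=(\epsilon p\oplus f')/q$ in lowest terms with base ideal $(1)$. Write $W=W'\oplus W''$ with $W'=\epsilon p/q$, and put
\begin{equation}
H=(W'\otimes W)\oplus W'' .
\end{equation}
Then $H$ is a Blaschke product. It is the composition of $W$ with the quadratic monomial map $w'\oplus w''\mapsto(w'\otimes w)\oplus w''$. By \eqref{eq:link},
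\begin{equation}
I_H=\bigl((q)+(p)\bigr)^\circ=I_F .
\end{equation}
By Theorem~\ref{thm:class}, the map $F\otimes z^{\otimes k}$ is a descendant of $H$ for all large $k$. Automorphisms are target equivalent to the identity, so descendants of Blaschke products are Blaschke products.

To prove (iii), call a sphere map \emph{small} if each irreducible component of its indeterminacy set lies in a hypersurface of degree at most $D$. A map of degree at most $D$ is small, since its denominator vanishes on the indeterminacy set. By Lemma~\ref{lemma:link}, a partial tensor product with a map $u/v$ of degree at most $D$ changes the indeterminacy set only inside $\{v=0\}$. Hence smallness is preserved by all the operations in (iii).

Now consider the irreducible curve
\begin{equation}
Y=\bigl\{(s,s^{D+1},\ldots,s^{(D+1)^{n-2}},3+s^{(D+1)^{n-1}}) \mid s\in\C\bigr\}.
\end{equation}
It misses $\overline{\bB}_n$, because the last coordinate has modulus at least 2 when $\abs{s}\leq1$. Distinct monomials of degree at most $D$ in $z_1,\ldots,z_{n-1},z_n-3$ restrict to distinct powers of $s$. So $Y$ lies in no hypersurface of degree at most $D$. When $n\geq3$, Theorem~\ref{thm:class} gives a sphere map whose base ideal is the ideal of $Y$, and this map is not small.
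\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Connection to operator theory} \label{section:operator}

A finite Blaschke product in one variable is the transfer function of a unitary matrix. The corresponding formula on the ball, due to Ball, Trent and Vinnikov~\cite{BTV}, describes the contractive multipliers of the Drury--Arveson space. It does not apply to every sphere map. We show that it always applies after tensoring with $z^{\otimes k}$. For rational inner functions on the polydisc with no singularities on its closure, a result of this kind was proved by Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman~\cite{GKVW}.

Take a linear isometry
\begin{equation}
\Gamma=\begin{pmatrix}\Gamma_{00}&\Gamma_{01}\\ \Gamma_{10}&\Gamma_{11}\end{pmatrix}
\colon\C\oplus(\C^n\otimes\C^m)\to\C^N\oplus\C^m
\end{equation}
with $\Gamma_{10}\neq0$. Let $Z$ be the linear map $x\mapsto z\otimes x$ on $\C^m$, and define
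\begin{equation}
H_\Gamma(z)=\Gamma_{00}+\Gamma_{01}Z\,(1-\Gamma_{11}Z)^{-1}\Gamma_{10} .
\end{equation}

\begin{thm} \label{thm:realize}
Every $H_\Gamma$ is a sphere map. Conversely, for every sphere map $F$ and all large $k$, there is a $\Gamma$ such that $F\otimes z^{\otimes k}=H_\Gamma$ up to zero components.
\end{thm}

\begin{proof}
Call a rational map $H$ holomorphic on $\bB_n$ \emph{positive} if
\begin{equation} \label{eq:positive}
1-\norm{H}^2=(1-t)\norm{h}^2
\end{equation}
for some nonzero rational map $h$ holomorphic on $\bB_n$. We may assume that the values of $h$ span its target $\C^m$.

We first recall the standard construction of $\Gamma$ from a positive $H$. After polarization, \eqref{eq:positive} says that $(1,z\otimes h(z))\mapsto(H(z),h(z))$ preserves inner products. Once enough zeros are appended to $H$, this assignment extends to an isometry $\Gamma$. Then $h=(1-\Gamma_{11}Z)^{-1}\Gamma_{10}$ on $\bB_n$, and $H=H_\Gamma$.

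For this $\Gamma$, the matrix $1-\Gamma_{11}Z$ is also invertible on the sphere. Indeed, suppose that $\norm{\zeta}=1$ and $x=\Gamma_{11}(\zeta\otimes x)$. As $\Gamma$ is an isometry, $\Gamma(0,\zeta\otimes x)=(0,x)$. Taking inner products with $(1,z\otimes h(z))$ and its image gives $\ip{z}{\zeta}\ip{h(z)}{x}=\ip{h(z)}{x}$ for all $z\in\bB_n$, so $x=0$. Hence $H$ and $h$ have a zero-free denominator, and \eqref{eq:positive} shows that every positive map is a sphere map.

For an arbitrary $\Gamma$, put $h=(1-\Gamma_{11}Z)^{-1}\Gamma_{10}$. Then $\Gamma(1,z\otimes h)=(H_\Gamma,h)$. So $H_\Gamma$ is positive, and the first statement follows.

For the second statement, by Theorem~\ref{thm:factor}(ii) it suffices to check that Blaschke products are positive. The identity is positive. A target automorphism multiplies $1-\norm{H}^2$ by $(1-\norm{b}^2)/\abs{1-\ip{H}{b}}^2$ for some $b$ in the target ball. Finally, for $H$ as in \eqref{eq:tensor} we have
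\begin{equation}
1-\norm{H}^2=\bigl(1-\norm{F}^2\bigr)+\norm{F'}^2\bigl(1-\norm{G}^2\bigr).
\end{equation}
Both operations therefore preserve positivity.
\end{proof}

The proof also shows why the factor $z^{\otimes k}$ is needed. Take Faran's map $(z_1^3,\sqrt3\,z_1z_2,z_2^3)$ and put $x=\abs{z_1}^2$ and $y=\abs{z_2}^2$. The quotient form is
\begin{equation}
\frac{1-x^3-3xy-y^3}{1-x-y}=1+x+y+x^2-xy+y^2 .
\end{equation}
It has a negative coefficient, so the map is not positive. Hence it is neither a Blaschke product nor of the form $H_\Gamma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BTV}
J.~A. Ball, T.~T. Trent, and V.~Vinnikov, \emph{Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces}, Oper. Theory Adv. Appl. \textbf{122} (2001), 89--138.

\bibitem{CD}
D.~W. Catlin and J.~P. D'Angelo, \emph{A stabilization theorem for Hermitian forms and applications to holomorphic mappings}, Math. Res. Lett. \textbf{3} (1996), 149--166.

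\bibitem{CGYY}
J.~Chen, Y.~Gao, W.~Yin, and P.~Yuan, \emph{Degree estimates for rational proper maps between balls}, arXiv:2612.43394.

\bibitem{CS}
J.~A. Cima and T.~J. Suffridge, \emph{Boundary behavior of rational proper maps}, Duke Math. J. \textbf{60} (1990), 135--138.

\bibitem{D:poly}
J.~P. D'Angelo, \emph{Polynomial proper maps between balls}, Duke Math. J. \textbf{57} (1988), 211--219.

\bibitem{D:class}
J.~P. D'Angelo, \emph{On the classification of rational sphere maps}, Illinois J. Math. \textbf{60} (2016); arXiv:1705.06193.

\bibitem{DKR}
J.~P. D'Angelo, \v{S}.~Kos, and E.~Riehl, \emph{A sharp bound for the degree of proper monomial mappings between balls}, J. Geom. Anal. \textbf{13} (2003), 581--593.

\bibitem{DL}
J.~P. D'Angelo and J.~Lebl, \emph{Homotopy equivalence for proper holomorphic mappings}, Adv. Math. \textbf{286} (2016), 160--180.

\bibitem{Faran}
J.~J. Faran, \emph{Maps from the two-ball to the three-ball}, Invent. Math. \textbf{68} (1982), 441--475.

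\bibitem{FHJZ}
J.~J. Faran, X.~Huang, S.~Ji, and Y.~Zhang, \emph{Polynomial and rational maps between balls}, Pure Appl. Math. Q. \textbf{6} (2010), 829--842.

\bibitem{Forstneric}
F.~Forstneri\v{c}, \emph{Extending proper holomorphic mappings of positive codimension}, Invent. Math. \textbf{95} (1989), 31--61.

\bibitem{GKVW}
A.~Grinshpan, D.~S. Kaliuzhnyi-Verbovetskyi, V.~Vinnikov, and H.~J. Woerdeman, \emph{Contractive determinantal representations of stable polynomials on a matrix polyball}, Math. Z. \textbf{283} (2016), 25--37.

\bibitem{LR}
R.~Lazarsfeld and P.~Rao, \emph{Linkage of general curves of large degree}, Lecture Notes in Math. \textbf{997}, Springer, 1983, 267--289.

\bibitem{Lebl}
J.~Lebl, \emph{Normal forms, Hermitian operators, and CR maps of spheres and hyperquadrics}, Michigan Math. J. \textbf{60} (2011), 603--628.

\bibitem{LP1}
J.~Lebl and H.~Peters, \emph{Polynomials constant on a hyperplane and CR maps of hyperquadrics}, Mosc. Math. J. \textbf{11} (2011); arXiv:0910.2673.

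\bibitem{LP2}
J.~Lebl and H.~Peters, \emph{Polynomials constant on a hyperplane and CR maps of spheres}, Illinois J. Math. \textbf{56} (2012), 155--175.

\bibitem{Pan}
I.~Pan, \emph{Une remarque sur la g\'en\'eration du groupe de Cremona}, Bol. Soc. Brasil. Mat. \textbf{30} (1999), 95--98.

\end{thebibliography}

\end{document}
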